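\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbf L}
\newcommand{\MM}{\mathbf M}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbf C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\pr}{\operatorname{pr}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1}\quad\itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\em Proof: }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{KAEHLER QUANTIZATION OF $K_{\C}/H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact connected Lie group, $G=K_\C$, and let $\LL$ be a
pre-quantum line bundle for a $K$-invariant Kaehler structure on $G/H$.
For $H=(P,P)$, Chuah showed that an irreducible representation in
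$\OO(\LL)$ is square-integrable exactly when its highest weight is a value
of the moment map. We prove that this criterion holds on every spherical
homogeneous space, and that every other homogeneous space carries a Kaehler
structure for which it fails. On an arbitrary $G/H$ the condition is always
necessary, it is sufficient after passing to a power of $\LL$, and the
multiplicities in the powers of $\LL$ converge to the Duistermaat--Heckman
measure. No properness or growth hypothesis is made. Finally, we obtain a
model for $K$ by quantizing the single space $K_\C$.
\end{abstract}

\section{INTRODUCTION}

Let $K$ be a compact connected Lie group with complexification $G$, and let
$X=G/H$, where $H$ is an algebraic subgroup. Put $n=\dim_\C X$. Let $\omega$
be a $K$-invariant Kaehler structure on $X$. A {\em pre-quantum line bundle}
for $\omega$ is a holomorphic Hermitian line bundle $\LL$ with curvature
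$\omega$, together with a lift of the $K$-action which preserves both
structures. Thus $\omega=i\partial\db F$ whenever $e^{-F}$ is the squared
length of a local holomorphic frame. The lift determines a moment map
$\Phi:X\to\fk^*$. The existence of a moment map forces $H$ to be algebraic
\cite{GMO}, so that assumption loses nothing.

The space $X$ has a natural measure. Fix an invariant inner product on $\fk$
and extend it to a Hermitian product on $\fg$. The infinitesimal action
$\xi\mapsto\xi^\sharp_x$ makes each $T_xX$ a quotient of $\fg$. Let $\mu$ be
the volume of the quotient metric. It is invariant under $K$ and under the
right action of the normalizer of $H$. Another inner product changes it by a
factor bounded above and below. Put
\[
\HH_\omega=\Big\{s\in\OO(\LL)\;;\;\int_X|s|^2\,d\mu<\infty\Big\},
\]
where $\OO(\LL)$ is the space of holomorphic sections. This is a unitary
representation of $K$. The bundle $\LL^m$ gives $\HH_{m\omega}$ in the same way.

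Let $B$ be a Borel subgroup with unipotent radical $N$, let $\ft^*_+$ be the
corresponding closed Weyl chamber, and let $V_\lambda$ be the irreducible
representation with highest weight $\lambda$. Frobenius reciprocity tells us
which $V_\lambda$ occur in $\OO(\LL)$. The problem is to decide which of them
occur in $\HH_\omega$, in terms of
\[
\Delta=\Phi(X)\cap\ft^*_+ .
\]

Following a proposal of Schwarz, Chuah and Guillemin \cite{CG} solved this
problem on $G/N$. Chuah \cite{C1} solved it on $G/(P,P)$, for $K$ semi-simple,
$P$ parabolic, and $\omega$ also invariant under the right torus action. There
$\mu$ is the $K\times A_\sigma$-invariant measure of \cite{C1}, and Theorem III
of that paper says that a copy of $V_\lambda$ in $\OO(\LL)$ lies in
$\HH_\omega$ if and only if $\lambda\in\Delta$. Kaehler structures on the same
spaces without the torus symmetry are studied in \cite{C2,C3}. The method of
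\cite{CG,C1} reduces the question to the convergence of
$\int e^{2\lambda(y)-F(y)}dy$ for a convex function $F$ on a vector space.
Delcroix has used convex potentials of this kind to obtain an integrability
criterion on group compactifications \cite{D1}, and has developed them for
horosymmetric spaces \cite{D2}. For compact Kaehler manifolds, the relation
between $K$-types and the moment map goes back to \cite{GS,He}; see also
\cite{Sj}. The index-theoretic extension in \cite{Pa} assumes that the moment
map is proper, which is often false here.

We do not reduce to a vector space, and so we need no structure theory of $H$.
Our first result holds on all homogeneous spaces.

\begin{stm}{Theorem I}
Let $\LL$ be a pre-quantum line bundle on $X=G/H$.

(i) If $V_\lambda$ occurs in $\HH_\omega$, then $\lambda\in\Delta$.

(ii) If $\lambda\in\Delta$ is rational, then $V_{m\lambda}$ occurs in
$\HH_{m\omega}$ for some $m\ge1$.
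\end{stm}

Recall that $X$ is {\em spherical} if $B$ has an open orbit in it. This class
contains the spaces $G/(P,P)$, all complex symmetric spaces, and many others,
such as $SL_{2r+1}/Sp_{2r}$. Our main theorem says that it is exactly the
class on which Chuah's criterion is valid.

\begin{stm}{Theorem II}
(i) Suppose that $X$ is spherical, and let $\LL$ be any pre-quantum line
bundle on $X$. Then $V_\lambda$ occurs in $\OO(\LL)$ at most once. When it
occurs, it is contained in $\HH_\omega$ if and only if $\lambda\in\Delta$.

(ii) Suppose that $X$ is not spherical, and let $m_0\ge1$. Then there are a
$K$-invariant Kaehler structure $\omega$, a pre-quantum line bundle $\LL$ and
a weight $\lambda\in\Delta$, such that $V_\lambda$ occurs in $\OO(\LL)$ but
$V_{m\lambda}$ does not occur in $\HH_{m\omega}$ for any $m\le m_0$.
\end{stm}

For non-spherical $X$ we do not compute the multiplicities in a fixed
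$\HH_{m\omega}$, but we do find their asymptotics. Let $d_m(\lambda)$ be the
multiplicity of $V_\lambda$ in $\HH_{m\omega}$. Let $\varpi(x)$ be the point
where the coadjoint orbit of $\Phi(x)$ meets $\ft^*_+$. Define measures on
$\ft^*_+$ by
\[
\nu_m=m^{-n}\sum_\lambda d_m(\lambda)\,\dim V_\lambda\;\delta_{\lambda/m},
\qquad
\nu=\varpi_*\Big(\frac{\omega^n}{(2\pi)^n\,n!}\Big).
\]

\begin{stm}{Theorem III}
For every $X=G/H$ and every pre-quantum line bundle on $X$, the
Duistermaat--Heckman measure $\nu$ is locally finite, and
$\int\psi\,d\nu_m\to\int\psi\,d\nu$ for all $\psi\in C_c(\ft^*_+)$.
\end{stm}

Schwarz had hoped that $\HH_\omega$ would be a {\em model} in the sense of
\cite{GZ}, that is, contain each irreducible representation exactly once. This
cannot happen on $G/N$ \cite{CG}. In \cite{C1} a model is assembled from one
Hilbert space for each parabolic subgroup containing $B$. One connected space
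is in fact enough.

\begin{stm}{Theorem IV}
For every compact connected $K$, there is a left $K$-invariant Kaehler
structure $\omega$ on $X=K_\C$, with trivial pre-quantum line bundle, for
which $\HH_\omega$ is a model. Here $\mu$ is Haar measure.
\end{stm}

Several tools are borrowed. The shifting trick and the use of $L^2$ estimates
to produce invariant sections come from \cite{GS}, and convexity along
$G$-orbits from \cite{KN}. Lemma 3.2 uses the local picture behind Sjamaar's
slice theorem \cite{Sj}, and Lemma 2.2 is the three lines argument of complex
interpolation. In \S5 we use peak sections as in \cite{Ti}, and we compare the
growth of a graded algebra with a Monge--Amp\`ere mass as in \cite{Hi}.

\section{KAEHLER STRUCTURES ON $G/H$}

This section collects estimates which hold on every homogeneous space. The
letters $c,C$ denote positive constants that may change from line to line. We
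identify $\fk$ with $\fk^*$. An element $\exp\xi$ of the maximal torus acts on
a vector of weight $\lambda$ by $e^{i(\lambda,\xi)}$.

Write $g\in G$ as $k\exp(i\xi)$ with $k\in K$, $\xi\in\fk$, and put
\[
|g|=|\xi|,\qquad D_r=\{g\in G\;;\;|g|\le r\}.
\]
The quotient $K\backslash G$ is a symmetric space of non-positive curvature,
on which $G$ acts by isometries. Its geodesics are $t\mapsto K\exp(it\xi)g$,
and $|g|$ is the distance from $K$ to $Kg$. Hence $|gg'|\le|g|+|g'|$. With
$x_0=eH$, let
\[
\ell(x)=\min\{|g|\;;\;gx_0=x\}.
\]
This function is continuous, proper and $K$-invariant. Fix also a faithful
representation $G\subset SL(E)$ which is unitary on $K$. Its operator norm
satisfies $c|g|\le\log\|g\|\le C|g|$.

The vector fields generating the $K$-action on $\LL$, and their images under
the complex structure $J$, are linear on the fibers and cover complete vector
fields. So they are complete, and the action extends holomorphically to $G$
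(cf.\ \cite[\S5]{GS}). In particular, finite dimensional $K$-submodules of
$\OO(\LL)$ are $G$-modules. The moment map is given by
\begin{equation}\label{mom}
\frac{d}{dt}\Big|_{t=0}\log|\exp(it\xi)\,l|^2=-2(\Phi(x),\xi),
\qquad 0\ne l\in\LL_x,\ \xi\in\fk .
\end{equation}
It is equivariant, and $d(\Phi,\xi)=\iota(\xi^\sharp)\omega$. The function
$\varphi(g)=-\log|gl|^2$ is plurisubharmonic and left $K$-invariant.
Restricting it to the curves $\zeta\mapsto\exp(i\zeta\xi)g$, $\zeta\in\C$, we
see that it is convex on $K\backslash G$.

Let $V\ne0$ be a finite dimensional submodule of $\OO(\LL)$. Choose a basis
$\{s_j\}$ which is orthonormal for some $K$-invariant product, and put
$b_V=\sum|s_j|^2$. Then $V\subset\HH_\omega$ if and only if $b_V$ is
integrable. Fix $0\ne l\in\LL_{x_0}$, and define $e_V\in V^*$ by
$s(x_0)=e_V(s)\,l$. Since $X$ is homogeneous, $e_V\ne0$, and
\begin{equation}\label{bV}
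b_V(gx_0)=|g\,e_V|^2\,|gl|^2 .
\end{equation}

Given a dominant integral weight $\lambda$, let $O_\lambda\subset\mathbf
P(V_\lambda)$ be the orbit of the highest weight line, with its $K$-invariant
probability measure. Let $\MM$ be its hyperplane bundle. Then
$\OO(\MM^m)=V_{m\lambda}^*$, and the moment image of $O_\lambda$ is the
coadjoint orbit of $-\lambda$. Put
\[
Y=X\times O_\lambda,\qquad \LL_Y=\LL\boxtimes\MM ,
\]
and let $\pr:Y\to X$ be the projection. Formula (\ref{mom}) and the convexity
of $\varphi$ hold on $Y$ as well. The moment map $\Phi_Y$ has a zero if and
only if $\lambda\in\Delta$. The invariant holomorphic sections of $\LL_Y^m$
form the space ${\rm Hom}_K(V_{m\lambda},\OO(\LL^m))$. If such a section
$s\neq0$ corresponds to a unitary map with image $V$, then the Cauchy--Schwarz
inequality and Schur orthogonality give
\begin{equation}\label{shift}
|s(x,o)|^2\le b_V(x),\qquad
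\int_{O_\lambda}|s(x,o)|^2\,do=\frac{b_V(x)}{\dim V}.
\end{equation}

\begin{stm}{Lemma 2.1}
$\mu(D_rx)\ge c\,r^{\dim K}$ for all $x\in X$ and $0<r\le1$.
\end{stm}

\begin{pf}
Give $G$ the right invariant metric. By the definition of the metric on $X$,
the map $g\mapsto gx$ is a Riemannian submersion. Its fibers are translates
$g_1Hg_2$. These are affine subvarieties of ${\rm End}(E)$, all of the same
dimension and degree. By Crofton's formula, their intersections with the
compact set $D_1$ have uniformly bounded volume. The coarea formula gives
$c\,r^{\dim K}\le{\rm vol}(D_r)\le C\mu(D_rx)$.
\end{pf}

The next lemma spreads a bound at one point of $G$ over a whole ball, whose
radius does not depend on the point. It is our substitute for a growth
hypothesis.

\begin{stm}{Lemma 2.2}
Let $\varphi$ be a continuous, left $K$-invariant, plurisubharmonic function on
$G$. For $\xi\in\fk$, $r>0$, $0<\theta<1$ and $u\in D_{(1-\theta)r}$,
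\[
\varphi(u\exp(i\theta\xi))\le(1-\theta)\max_{D_r}\varphi
+\theta\,\varphi(\exp i\xi).
\]
\end{stm}

\begin{pf}
We may take $u=\exp(i(1-\theta)\eta)$ with $|\eta|\le r$. The holomorphic map
\[
\gamma(\zeta)=\exp(i(1-\zeta)\eta)\exp(i\zeta\xi)
\]
sends the strip $0\le{\rm Re}\,\zeta\le1$ into a compact set. It sends the line
${\rm Re}\,\zeta=0$ into $K\exp(i\eta)K\subset D_r$, and the line
${\rm Re}\,\zeta=1$ into $K\exp(i\xi)$. Apply the three lines theorem to the
bounded subharmonic function $\varphi\circ\gamma$ at $\zeta=\theta$.
\end{pf}

\begin{stm}{Proposition 2.3}
If $V\subset\HH_\omega$ is a finite dimensional submodule, then
$b_V\le C(1+\ell)^{\dim K}$.
\end{stm}

\begin{pf}
By $K$-invariance it suffices to consider $x=\exp(i\xi)x_0$ with
$T=|\xi|=\ell(x)>1$. Let $\varphi(g)=-\log|gl|^2$ and $\theta=1-1/T$. By
convexity, $\varphi(\exp i\xi)\ge-CT$. So for $u\in D_{1/T}$, Lemma 2.2 gives
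\[
\varphi(u\exp(i\theta\xi))\le\varphi(\exp i\xi)+C .
\]
Also $u\exp(i\theta\xi)\in D_2\exp(i\xi)$, so that
$|u\exp(i\theta\xi)e_V|\ge c\,|\exp(i\xi)e_V|$. By (\ref{bV}), we have
$b_V\ge c\,b_V(x)$ on $D_{1/T}\exp(i\theta\xi)x_0$. Lemma 2.1 now yields
$\int b_V\,d\mu\ge c\,T^{-\dim K}b_V(x)$.
\end{pf}

We also need a way to construct sections. In the following lemma, $Y$ may be
replaced by $X$.

\begin{stm}{Lemma 2.4}
Let $\tau$ be a smooth section of $\LL_Y^m$ with compact support. There is a
holomorphic section $s$ with $\|s-\tau\|\le C\|\db\tau\|$, where $C$ is
independent of $m$ and $\tau$. If $\tau$ is $K$-invariant, so is $s$.
\end{stm}

Here both norms are taken with respect to $d\mu\,do$, and the pointwise length
of a form is measured by the Kaehler metric.

\medskip
\begin{pf}
We use Demailly's form of H\"ormander's theorem \cite[Th\'eor\`eme 4.1]{De}.
Suppose that a Kaehler manifold $(Y,\omega_Y)$ admits some complete Kaehler
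metric, and that a Hermitian line bundle has curvature at least $\omega_Y$.
Then each $\db$-closed $L^2$ form $\beta$ of type $(\dim Y,1)$ with values in
that bundle equals $\db u$, with $\|u\|\le C\|\beta\|$. Quasi-projective
manifolds admit complete Kaehler metrics \cite[\S1]{De}.

Our measure is the volume of a metric on $TY$ which is a quotient of a trivial
Hermitian bundle. So the induced metric on $\det TY$ has semi-positive
curvature, and $\LL_Y^m\otimes\det TY$ has curvature at least $\omega_Y$.
Holomorphic volume forms with values in this bundle are sections of $\LL_Y^m$,
and the norms agree with ours. Solve $\db u=\db\tau$ and put $s=\tau-u$. For
the last assertion, average $s$ over $K$.
\end{pf}

\section{MOMENT MAP}

In this section we prove Theorem I, beginning with the necessity of the
condition $\lambda\in\Delta$.

\begin{stm}{Proposition 3.1}
If $V_\lambda$ occurs in $\HH_\omega$, then $\Phi_Y$ has a zero.
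\end{stm}

\begin{pf}
Let $V\subset\HH_\omega$ be a copy of $V_\lambda$, let $s$ be the corresponding
invariant section on $Y$, and put $f=|s|^2$. The set $\{f>0\}$ is $G$-stable.
Choose in it an orbit $Gy$ of least dimension. The boundary of an orbit consists
of orbits of smaller dimension, so $Gy$ is closed in $\{f>0\}$. We shall show
that $f$ attains a maximum on $Gy$. By (\ref{mom}), $\Phi_Y$ vanishes there.

Put $\varphi(g)=-\log f(gy)=-\log|g\,s(y)|^2$. For $z\in Gy$, let
$\ell_y(z)=\min\{|g|\;;\;gy=z\}$. This function is bounded on compact subsets
of $Gy$. Suppose that $f(z)\ge f(y)$. Write $z=k\exp(i\xi)y$ with
$|\xi|=\ell_y(z)$, and let $z'=\exp(i\xi/2)y$. The triangle inequality gives
\begin{equation}\label{half}
\ell_y(z)\le2\,\ell_y(z').
\end{equation}
Since $\varphi(\exp i\xi)\le\varphi(e)$, Lemma 2.2 with $\theta=1/2$ and $r=2$
shows that $f\ge c$ on $D_1z'$, with $c$ independent of $z$. By (\ref{shift})
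and Lemma 2.1,
\[
\int_{D_1\pr(z')}b_V\,d\mu\ge c .
\]
But $b_V$ is integrable, so its integral over $D_1x$ tends to $0$ as $x$ leaves
the compact subsets of $X$. Hence $z'$ stays in a compact subset of $Y$, and
also $f(z')\ge c$. Since $Gy$ is closed in $\{f>0\}$, it follows that $z'$
stays in a compact subset of $Gy$. By (\ref{half}), $\ell_y(z)$ is bounded.
Thus $\{z\in Gy\;;\;f(z)\ge f(y)\}$ is compact, and the maximum is attained.
\end{pf}

For the converse, we first construct an invariant section near a zero of
$\Phi_Y$.

\begin{stm}{Lemma 3.2}
Suppose that $\Phi_Y(y_0)=0$. There are $a\ge1$, a connected $K$-invariant
neighborhood $U$ of $Ky_0$, and a nowhere vanishing $K$-invariant holomorphic
section $\sigma$ of $\LL_Y^a$ on $U$, with the following properties. On $Ky_0$
we have $|\sigma|=1$. On $U\setminus Ky_0$ we have $|\sigma|<1$, and
$|\sigma|$ has no critical points.
\end{stm}

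\begin{pf}
Let $K_0$ be the stabilizer of $y_0$, and $\fm$ the orthocomplement of its Lie
algebra in $\fk$. The orbit $Ky_0$ is isotropic, because $\Phi_Y$ vanishes on
it. Hence there is an orthogonal decomposition
$T_{y_0}Y=\fm^\sharp\oplus J\fm^\sharp\oplus W$, with $W$ complex and
$K_0$-stable. Choose holomorphic coordinates at $y_0$ in which $K_0$ acts
linearly, and let $S\subset Y$ be a small ball in $W$.

By (\ref{mom}), $K_0$ acts on the fiber over $y_0$ by a character with zero
differential. Let $a$ be its order. Averaging gives a $K_0$-invariant
holomorphic section $\sigma_0$ of $\LL_Y^a$ on $S$ with $|\sigma_0(y_0)|=1$.
Expand
\[
-\log|\sigma_0(z)|^2={\rm Re}\,p(z)+q(z)+O(|z|^3),
\]
where $q$ is a positive definite Hermitian form and $p$ is a $K_0$-invariant
holomorphic polynomial with $p(0)=0$. After multiplying $\sigma_0$ by
$e^{p/2}$, we have $p=0$.

The map $[k,\eta,z]\mapsto k\exp(i\eta)z$ identifies a small tube in
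$K\times_{K_0}(\fm\times S)$ with a neighborhood $U$ of $Ky_0$. Define a smooth
$K$-invariant section by
\[
\sigma(k\exp(i\eta)z)=k\exp(i\eta)\,\sigma_0(z).
\]
Each $g\in G$ near $e$ is $\exp(\zeta)g_0$, with $\zeta\in\fm_\C$ small and
$g_0\in(K_0)_\C$ near $e$. Such elements $g_0$ preserve the germs of $S$ and
$\sigma_0$, since $K_0$ does. So $\sigma(\exp(\zeta)z)=\exp(\zeta)\sigma_0(z)$
near $y_0$. As $(\zeta,z)\mapsto\exp(\zeta)z$ is a holomorphic chart, $\sigma$
is holomorphic near $y_0$. By invariance it is holomorphic on $U$, once $U$ is
shrunk.

Put $\psi(\eta,z)=-\log|\exp(i\eta)\sigma_0(z)|^2$. By (\ref{mom}), its
derivative at $(0,z)$ in the direction $\eta$ is $2a(\Phi_Y(z),\eta)$. So
$(0,y_0)$ is a critical point. The Hessian there is
$2a\,\omega_Y(\eta^\sharp,J\eta^\sharp)$ on $\fm$ and $2q$ on $W$. Its mixed
terms $2a\,\omega_Y(\eta^\sharp,w)$, $w\in W$, vanish. Thus $\psi$ has a
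non-degenerate minimum, and the lemma follows on shrinking $U$ again.
\end{pf}

Now let $\lambda\in\Delta$ be rational. Replacing $\LL$ by a power, we may
assume that $\lambda$ is integral. Take $y_0,U,\sigma$ as in Lemma 3.2, and a
$K$-invariant cut-off function $\chi\in C_c^\infty(U)$ equal to $1$ near
$Ky_0$. The sections $\tau_j=\chi\sigma^j$ satisfy
\[
\|\db\tau_j\|\le Ce^{-cj},\qquad \|\tau_j\|^2\ge c\,j^{-\dim Y}.
\]
The second bound holds because $|\sigma|^{2j}\ge c$ on the ball of radius
$j^{-1/2}$ about $y_0$. For large $j$, Lemma 2.4 therefore gives a non-zero
invariant holomorphic $L^2$ section of $\LL_Y^{aj}$. By (\ref{shift}),
$V_{aj\lambda}$ occurs in $\HH_{aj\omega}$. Together with Proposition 3.1, this
completes the proof of Theorem I.

\section{SPHERICAL SPACES}

We turn to Theorem II. On a spherical space the measure $\mu$ grows slowly,
whereas a section whose highest weight lies in $\Delta$ decays exponentially.
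We prove these two facts in turn.

\begin{stm}{Lemma 4.1}
If $X$ is spherical, then $\int_Xe^{-\epsilon\ell}\,d\mu<\infty$ for every
$\epsilon>0$.
\end{stm}

\begin{pf}
A spherical homogeneous space has a smooth equivariant completion $\bar X$
whose boundary $Z$ is a divisor with normal crossings, and for which the vector
fields from $\fg$ generate the logarithmic tangent bundle
$T\bar X(-\log Z)$. Any smooth complete toroidal embedding will do; see
\cite[\S2]{BB} and \cite[Corollary 2.1.4]{Br}. The quotient metric therefore
extends to a Hermitian metric on this bundle. In coordinates where
$Z=\{z_1\cdots z_r=0\}$, it follows that $\mu$ is comparable to
$|z_1\cdots z_r|^{-2}$ times Lebesgue measure.

Let $s_Z$ be the canonical section of $\OO(Z)$, with a smooth metric. The fields
from $\fg$ are tangent to $Z$, so $|\xi^\sharp\log|s_Z||\le C|\xi|$. Hence
$-\log|s_Z|\le C(1+\ell)$. So locally
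$e^{-\epsilon\ell}\le C|z_1\cdots z_r|^{c\epsilon}$, and the integral converges.
\end{pf}

\begin{stm}{Proposition 4.2}
Let $X$ be spherical, and let $V\subset\OO(\LL)$ be a copy of $V_\lambda$, where
$\lambda\in\Delta$. Then $b_V\le Ce^{-c\ell}$.
\end{stm}

\begin{pf}
Since $B$ has an open orbit in $X$, the group $G$ has a dense open orbit
$\Omega$ in $Y$. Let $s$ be the invariant section corresponding to $V$, and put
$f=|s|^2$. Then $f>0$ on $\Omega$.

Let $y_0$ be any zero of $\Phi_Y$, and take $a,U,\sigma$ from Lemma 3.2. The
holomorphic function $s^a/\sigma$ is annihilated by $\fk$, hence by $\fg$. Its
differential thus vanishes on the dense set $\Omega\cap U$, and it is a non-zero
constant. So $f^a$ is a positive multiple of $|\sigma|^2$ on $U$. In particular,
{\em every} zero of $\Phi_Y$ is a critical point of $f$.

Now fix $y_0$. By Lemma 3.2 and the last remark, $\Phi_Y$ has no zeros in
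$U\setminus Ky_0$. Choose $0<\kappa<f(y_0)$ so close to $f(y_0)$ that
\[
Q=\{y\in U\;;\;f(y)\ge\kappa\}
\]
is compact. Then $Q$ is open and closed in $\{f\ge\kappa\}$, and
$|\Phi_Y|\ge c_0>0$ on $Q\cap\{f=\kappa\}$.

Let $y\in\Omega$ and $\varphi(g)=-\log f(gy)$. The set
$\Gamma=\{\varphi\le-\log\kappa\}$ is closed and convex in $K\backslash G$.
Hence $\{gy\;;\;Kg\in\Gamma\}$ is a connected subset of $\{f\ge\kappa\}$. It
meets $Q$ because $\Omega$ is dense, so it is contained in $Q$.

Suppose that $y\notin Q$, so that $K\notin\Gamma$. Let $K\exp(i\xi)$ be the point
of $\Gamma$ nearest to $K$, and put $y'=\exp(i\xi)y$. Then $y'\in Q$ and
$f(y')=\kappa$. By (\ref{mom}), the gradient of $\varphi$ at $K\exp(i\xi)$ has
length $2|\Phi_Y(y')|\ge2c_0$. The minimizing geodesic
$t\mapsto K\exp(it\xi)$ enters $\Gamma$ in the direction opposite to this
gradient. So the convex function $t\mapsto\varphi(\exp it\xi)$ has derivative at
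most $-2c_0|\xi|$ at $t=1$. Comparing its values at $0$ and $1$, we get
\[
f(y)\le\kappa\,e^{-2c_0|\xi|}.
\]
Moreover $\ell(\pr y)\le|\xi|+\max_Q\ell\circ\pr$. Therefore
$f\le Ce^{-2c_0\,\ell\circ\pr}$ on $\Omega$, and by continuity on $Y$. Now apply
(\ref{shift}).
\end{pf}

The ratio of two non-zero invariant sections of $\LL_Y$ is constant on $\Omega$,
so $V_\lambda$ occurs in $\OO(\LL)$ at most once. Theorem II(i) now follows from
Proposition 3.1, Lemma 4.1 and Proposition 4.2.

\medskip

For the rest of this section, assume that $X$ is not spherical, and fix $m_0$.
By Chevalley's theorem, $X$ is an orbit in the projective space of a
$G$-module, which we take to be unitary for $K$. Let $\bar X$ be its closure,
with homogeneous coordinate ring $\bigoplus R_j$. By Rosenlicht's theorem, there
is a non-constant $B$-invariant rational function on $X$. For large $j$, its
denominators in $R_j$ form a non-zero $B$-module, which contains an eigenvector.
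So the function is a quotient of two $B$-eigenvectors of the same degree and
weight. Multiply both by a homogeneous $B$-eigenvector of positive degree in the
ideal of $\bar X\setminus X$. We obtain linearly independent highest weight
vectors $t',t''$ in some $R_j$, of the same weight $\lambda$, which vanish on
$\bar X\setminus X$.

Let $\LL=\OO(j)|_X$, with its Fubini--Study metric $h_0$ and norm $|\cdot|_0$.
For $z\in\C$, the vector $t'+zt''$ generates a copy $V^z$ of $V_\lambda$ in
$\OO(\LL)$. Let $b_z$ be the function $b_{V^z}$ formed with $h_0$. It is positive
and tends to $0$ at infinity. By (\ref{bV}),
\[
b_z(gx_0)=|ge_z|^2\,|gl|_0^2,\qquad e_z=e'+ze''\in V_\lambda^*,
\]
where $e',e''$ are linearly independent. The metrics $h_0/b_z$ have
semi-positive curvature. Fix an integer $r>m_0\deg O_\lambda$. For
$0<\epsilon<1$, the $K$-invariant metric
\[
h=h_0\prod_{z=1}^r b_z^{-(1-\epsilon)/r}
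\]
has positive curvature $\omega$.

\begin{stm}{Proposition 4.3}
For this metric, $\lambda\in\Delta$. If $\epsilon$ is small, then
$V_{m\lambda}$ does not occur in $\HH_{m\omega}$ for $m\le m_0$.
\end{stm}

\begin{pf}
Let $s_z$ be the invariant section on $Y$ corresponding to $V^z$. By
(\ref{shift}), the section $s_1\cdots s_r$ has squared length at most
$\prod b_z^\epsilon$ with respect to $h$. This tends to $0$ at infinity, so the
length attains a positive maximum. There $\Phi_Y=0$, and hence
$\lambda\in\Delta$.

Let $V\subset\OO(\LL^m)$ be a copy of $V_{m\lambda}$, with $m\le m_0$. By
(\ref{bV}),
\begin{equation}\label{ray}
b_V(gx_0)=|ge_V|^2\;|gl|_0^{2m\epsilon}\prod_{z=1}^r|ge_z|^{-2m(1-\epsilon)/r}.
\end{equation}
Regard $e_V$ and $e_z$ as sections of $\MM^m$ and $\MM$ on $O_\lambda$. The
rational function $e'/e''$ is non-constant. For each $z$ choose a prime divisor
along which $e'/e''+z$ vanishes. Then $e_z$ vanishes along it, and different
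values of $z$ give different divisors. The divisor of $e_V$ has at most
$m\deg O_\lambda<r$ components. So there is a point $o=[k^{-1}v_\lambda]$, with
$k\in K$ and $v_\lambda$ a highest weight vector, at which $e_V$ does not vanish
but some $e_{z_0}$ with $1\le z_0\le r$ does.

Fix a regular dominant $\xi\in\ft$, independently of $V$ and $\epsilon$. Let
$\delta>0$ be the minimum of $(\lambda-\lambda',\xi)$ over the other weights
$\lambda'$ of $V_\lambda$. Put $g_t=\exp(it\xi)k$ for $t\ge0$. On $V_\lambda^*$,
the element $\exp(it\xi)$ multiplies the weight space of $-\lambda'$ by
$e^{t(\lambda',\xi)}$. By the choice of $o$, we obtain
\[
|g_te_V|\ge c\,e^{mt(\lambda,\xi)},\qquad
|g_te_z|\le Ce^{t(\lambda,\xi)},\qquad
|g_te_{z_0}|\le Ce^{t((\lambda,\xi)-\delta)}.
\]
Also $|g_tl|_0\ge c\,e^{-C_0t}$, where $C_0$ depends only on $h_0$ and $\xi$.
Substituting in (\ref{ray}),
\[
\log b_V(g_tx_0)\ge
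2mt\Big(\frac{(1-\epsilon)\delta}{r}+\epsilon(\lambda,\xi)-\epsilon C_0\Big)-C .
\]
The bracket does not depend on $V$, and it is positive for small $\epsilon$.
Since $\ell(g_tx_0)\le t|\xi|$, Proposition 2.3 shows that
$V\not\subset\HH_{m\omega}$.
\end{pf}

This finishes the proof of Theorem II.

\section{MULTIPLICITIES}

Let $X$ be arbitrary again. Theorem III will follow from a lower bound for
$\nu_m$ on open sets and an upper bound on balls. The first is local. The
second rules out an escape of mass to infinity in $X$.

\begin{stm}{Proposition 5.1}
If $\Lambda\subset\ft^*_+$ is relatively open, then
$\liminf\nu_m(\Lambda)\ge\nu(\Lambda)$.
\end{stm}

\begin{pf}
Let $\Pi_m$ be the projection of $L^2(X,\LL^m)$ onto the isotypic components with
highest weight in $m\Lambda$. Let $b_m=\sum|s_j|^2$, summed over an orthonormal
basis of $\Pi_m\HH_{m\omega}$. Then $\nu_m(\Lambda)=m^{-n}\int b_m\,d\mu$. Write
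$\omega^n/((2\pi)^nn!)=w\,d\mu$. By Fatou's lemma and $K$-invariance, it suffices
to prove that
\begin{equation}\label{low}
\liminf m^{-n}b_m(x)\ge w(x)\qquad\mbox{when }\ \lambda_0=\Phi(x)\in\Lambda .
\end{equation}

Choose coordinates $z$ at $x$ and a local holomorphic frame $\sigma$ with
$-\log|\sigma|^2=|z|^2+O(|z|^3)$. Let $\chi$ be a cut-off function with small
support, equal to $1$ near $x$, and put $\tau_m=\chi\sigma^m$. Then
\[
\|\tau_m\|^2\sim\frac{m^{-n}}{w(x)},\qquad\|\db\tau_m\|\le Ce^{-cm},
\]
and the mass of $|\tau_m|^2$ concentrates at $x$. For $\xi\in\fk$, let
$\xi\cdot\sigma$ denote the infinitesimal action. Since $x$ is a critical point
of $|\sigma|$, formula (\ref{mom}) shows that $(\xi\cdot\sigma)/\sigma$ has the
value $i(\lambda_0,\xi)$ at $x$. Therefore
\begin{equation}\label{eig}
\|\xi\cdot\tau_m-im(\lambda_0,\xi)\tau_m\|=o(m)\,\|\tau_m\| .
\end{equation}

Let $p_\lambda\|\tau_m\|^2$ be the squared norm of the $V_\lambda$-isotypic
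component of $\tau_m$, so that $\sum p_\lambda=1$. The Casimir operator is at
least $|\lambda|^2$ on $V_\lambda$. Applying (\ref{eig}) to an orthonormal basis
of $\fk$ gives $\sum p_\lambda|\lambda/m|^2\le|\lambda_0|^2+o(1)$. For the
dominant element $\xi=\lambda_0$, the operator $-i\xi$ is at most
$(\lambda,\lambda_0)$ on $V_\lambda$. So (\ref{eig}) also gives
$\sum p_\lambda(\lambda/m,\lambda_0)\ge|\lambda_0|^2-o(1)$. Together,
\[
\sum p_\lambda\,|\lambda/m-\lambda_0|^2\longrightarrow0,
\]
and hence $\|\Pi_m\tau_m-\tau_m\|=o(\|\tau_m\|)$.

Let $s_m$ be the holomorphic section obtained from $\tau_m$ by Lemma 2.4. Then
$t_m=\Pi_ms_m$ lies in $\Pi_m\HH_{m\omega}$, and
$\|t_m-\tau_m\|^2=o(m^{-n})$. On the ball $|z|\le m^{-1/2}$, the function
$(t_m-\tau_m)/\sigma^m$ is holomorphic and $|\sigma|^{2m}\ge c$. The mean value
inequality gives $|t_m(x)|\to1$. Since $b_m(x)\ge|t_m(x)|^2/\|t_m\|^2$, we obtain
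(\ref{low}).
\end{pf}

Let $h$ denote the metric of $\LL$. The next lemma is an equivariant form of the
comparison principle for Monge--Amp\`ere measures.

\begin{stm}{Lemma 5.2}
Let $h'$ be a smooth $K$-invariant metric on $\LL$ with curvature
$\omega'\ge0$, and define $\Phi'$ by (\ref{mom}). Suppose that $h'/h\to\infty$ at
infinity. Then for every smooth $\psi\ge0$ on $\fk^*$,
\[
\int_X\psi(\Phi')\,\omega'^{\,n}\le\int_X\psi(\Phi)\,\omega^n .
\]
\end{stm}

\begin{pf}
Put $u=\log(h'/h)$ and let $Q\subset X$ be compact. Choose a smooth convex function
$\gamma$ on $\mathbf R$ which is constant on $(-\infty,1+\max_Qu]$ and satisfies
$\gamma(t)=t$ for large $t$. Then $0\le\gamma'\le1$. The metric
$h''=h'e^{-\gamma(u)}$ has curvature
\[
\omega''=(1-\gamma'(u))\,\omega'+\gamma'(u)\,\omega
+\gamma''(u)\,i\partial u\wedge\db u\ \ge0 .
\]
It is a constant multiple of $h'$ near $Q$, and equals $h$ outside a compact set.
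Hence $\int_Q\psi(\Phi')\omega'^{\,n}\le\int_X\psi(\Phi'')\omega''^{\,n}$.

Put $\beta=-\frac12\,d\log(h/h'')\circ J$, an invariant $1$-form with compact
support. Define $\omega_t=\omega+t\,d\beta$ and
$(\Phi_t,\xi)=(\Phi,\xi)-t\beta(\xi^\sharp)$. These join $(\omega,\Phi)$ to
$(\omega'',\Phi'')$, and $d(\Phi_t,\xi)=\iota(\xi^\sharp)\omega_t$. Contracting the
identity $\beta\wedge\omega_t^n=0$ with the fields $\xi^\sharp$, we find
\[
\frac{d}{dt}\big(\psi(\Phi_t)\,\omega_t^n\big)
=d\big(n\,\psi(\Phi_t)\,\beta\wedge\omega_t^{n-1}\big).
\]
By Stokes' theorem,
$\int_X\psi(\Phi'')\omega''^{\,n}=\int_X\psi(\Phi)\omega^n$. Now let $Q$ exhaust
$X$.
\end{pf}

Write $\Lambda_R=\{\lambda\in\ft^*_+\;;\;|\lambda|\le R\}$.

\begin{stm}{Proposition 5.3}
For $R>0$, the number $\limsup\nu_m(\Lambda_R)$ is finite, and it is at most
$\nu(\Lambda_{R'})$ for every $R'>R$.
\end{stm}

\begin{pf}
Let $A_m\subset\OO(\LL^m)$ consist of the $K$-finite sections whose $K$-types lie
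in $\Lambda_{mR}$, and whose length is bounded by a polynomial in $\ell$. The
highest weights in $V_\lambda\otimes V_{\lambda'}$ have length at most
$|\lambda|+|\lambda'|$, so $A=\bigoplus A_m$ is a graded algebra. By Proposition
2.3, $\nu_m(\Lambda_R)\le m^{-n}\dim A_m$.

The formula $s(gx_0)=f_s(g)(gl)^m$ identifies $A_m$ with a space of matrix
coefficients on $G$, compatibly with products. A dominant integral weight
$\lambda$ is a sum of at most $C(1+|\lambda|)$ members of a fixed finite set of
such weights. So there is a finite dimensional $P\subset\C[G]$ with
$A_m\subset P^m$ for all $m$, where $P^m$ is the span of $m$-fold products.

We use the theorems of Kaveh and Khovanskii on such algebras \cite[Theorems 4 and
5]{KK}. If $A\ne\C$, let $m$ and $p$ tend to infinity through the degrees in which
$A$ is non-zero. Then $\dim A_m\sim\alpha m^q$ for some $q$ and $\alpha>0$, and
\[
\alpha=\lim_p\;p^{-q}\lim_{j\to\infty}j^{-q}\dim(A_p)^j .
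\]
Here $\dim(A_p)^j$ is the Hilbert function of the closure $X_p$ of the image of $X$
in $\mathbf P(A_p^*)$. So $q=\dim X_p\le n$ for large $p$, which proves the
finiteness. If $q<n$ there is nothing more to show. If $q=n$, it suffices to prove
that
\begin{equation}\label{deg}
\frac{\deg X_p}{n!\,p^n}\le\nu(\Lambda_{R'})\qquad\mbox{whenever }\dim X_p=n .
\end{equation}

Fix such a $p$. The image of $X$ in $X_p$ is the open orbit, and $X$ covers it
finitely. For some $j$, the forms of degree $j$ which vanish on the complement of
this orbit in $X_p$ restrict to a non-zero submodule $W\subset A_{pj}$. The function
$v=b_W/b_{A_p}^{\,j}$ tends to $0$ at infinity in $X$. By (\ref{bV}), $v(gx_0)$ is a
semi-algebraic function of $g$. So
\[
t\longmapsto\sup\{v(gx_0)\;;\;\|gg'\|\ge t\mbox{ for all }g'\in H\}
\]
is a semi-algebraic function tending to $0$, with the convention $\sup\emptyset=0$.
Such a function is $O(t^{-c})$, and so $v\le Ce^{-c\ell}$. Since $b_{A_p}$ grows
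polynomially, we get $b_W\le Ce^{-c\ell}$.

For $0<\epsilon<1$, consider the metric
\[
h'=h\;b_{A_p}^{-(1-\epsilon)/p}\;b_W^{-\epsilon/(pj)} .
\]
Then $h'/h\to\infty$ at infinity. Its curvature satisfies
$\omega'\ge(1-\epsilon)\omega_p/p$, where $\omega_p$ is the pull-back of the
Fubini--Study form of $\mathbf P(A_p^*)$. By (\ref{bV}), the squared $h'$-length of
$gl$ is $|ge_{A_p}|^{-2(1-\epsilon)/p}|ge_W|^{-2\epsilon/(pj)}$. The weights of $A_p$
and $W$ have length at most $pR$ and $pjR$, so (\ref{mom}) gives $|\Phi'|\le R$. Apply
Lemma 5.2, with $0\le\psi\le1$ equal to $1$ on the ball of radius $R$ and supported in
the ball of radius $R'$. We obtain
\[
\frac{(1-\epsilon)^n}{p^n}\,(2\pi)^n\deg X_p\le\int_X\omega'^{\,n}
\le\int_{|\Phi|\le R'}\omega^n .
\]
Letting $\epsilon\to0$ gives (\ref{deg}).
\end{pf}

Propositions 5.1 and 5.3 show that $\nu$ is locally finite. Letting $R'$ decrease to
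$R$, we get $\limsup\nu_m(\Lambda_R)\le\nu(\Lambda_R)$. For all but countably many $R$,
the sphere $|\lambda|=R$ is $\nu$-null. For these $R$, the two bounds and the
portmanteau theorem give weak convergence of $\nu_m$ to $\nu$ on $\Lambda_R$. Theorem
III follows.

\section{A MODEL ON $K_\C$}

Finally we prove Theorem IV. Let $\lambda_1,\dots,\lambda_r$ generate the monoid of
dominant integral weights, and let $v_j\in V_{\lambda_j}$ be highest weight vectors of
length one. Let $2\rho$ be the sum of the positive roots, and let $w\in V_{2\rho}$ be a
lowest weight vector. Define a left $K$-invariant function on $X=G$ by
\[
F(g)=\sum_{j=1}^r|gv_j|^2+\log|gw|^2 .
\]
The stabilizer of $(v_1,\dots,v_r)$ is $N$, and the stabilizer of the line $[w]$ is the
opposite Borel subgroup $B^-$. Since $N\cap B^-=\{e\}$, the map
$g\mapsto(gv_1,\dots,gv_r,[gw])$ is an immersion into
$\bigoplus V_{\lambda_j}\times\mathbf P(V_{2\rho})$. The form $\omega=i\partial\db F$ is
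the pull-back of the product Kaehler form, so it is Kaehler. Let $\LL$ be the trivial
bundle with $|1|^2=e^{-F}$.

The copies of $V_\lambda^*$ in $\OO(G)$ are the spaces
$\{g\mapsto e(gv)\;;\;e\in V_\lambda^*\}$, with $0\ne v\in V_\lambda$. Hence the
multiplicity of $V_\lambda^*$ in $\HH_\omega$ is the dimension of the space of vectors
$v\in V_\lambda$ for which
\[
I(v)=\int_G|gv|^2e^{-F(g)}\,dg<\infty .
\]
Write $g=kua_\xi$, with $k\in K$, $u\in N$ and $a_\xi=\exp(-i\xi)$, $\xi\in\ft$. In this
order, Haar measure is $dk\,du\,d\xi$. Therefore
\[
I(v)=\int_\ft\exp\Big(4(\rho,\xi)-\sum_je^{2(\lambda_j,\xi)}\Big)
\int_N|ua_\xi v|^2\,\frac{du}{|uw|^2}\;d\xi .
\]
The group $N$ is the big cell of $G/B^-$, and $|uw|^{-2}du$ is the restriction of a
$K$-invariant volume form on this compact manifold.

Suppose that $I(v)<\infty$. Then for some $\xi$, the holomorphic map $u\mapsto ua_\xi v$
is square-integrable for that volume form. It extends holomorphically across the
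complement of the big cell, which is an analytic set, and so it is constant. Thus
$a_\xi v$ is fixed by $N$, and so is $v$.

Conversely, let $v$ be a highest weight vector. Then $I(v)$ is a finite multiple of
\[
\int_\ft\exp\Big(2(\lambda+2\rho,\xi)-\sum_je^{2(\lambda_j,\xi)}\Big)\,d\xi .
\]
For every dominant $\lambda$, including those on the walls, $\lambda+2\rho$ lies in the
open chamber. So $\lambda+2\rho=\sum c_j\lambda_j$ with all $c_j>0$. The exponent is then
at most $C-c\sum|(\lambda_j,\xi)|$. The $\lambda_j$ span $\ft^*$, so the integral
converges.

Thus $I(v)$ is finite precisely on the highest weight line, and each irreducible
representation of $K$ occurs in $\HH_\omega$ exactly once. This establishes Theorem IV.
The functions in this model are pulled back from $G/N$. Integration along $N$ supplies
the shift by $2\rho$, and this recovers the weights that are missing in \cite{CG}.

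\end{document}
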